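\documentclass[runningheads,11pt]{llncs}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\eps}{\varepsilon}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}
\title{Approximation Thresholds for Load Balancing on Parallel Machines with Non-renewable Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximation Thresholds with Non-renewable Resources}
\institute{}
\maketitle

\begin{abstract}
We study non-preemptive scheduling of jobs that consume $d$ non-renewable resources supplied over time. The goal is to minimize the makespan or another monotone symmetric norm of the machine loads. For an arbitrary number of machines, approximation schemes were known only for one resource. We determine the best approximation ratio for every fixed $d$. On identical and uniformly related machines it is $3/2$ for all $d\ge2$, both for the makespan and for general norms, while every $\ell_\phi$-norm admits an EPTAS. On unrelated machines we give a $(2+\eps)$-approximation for the makespan, matching the lower bound known for the problem without resources. If $d$ is part of the input, the best ratio for the makespan is $2$ on related machines and lies between $5/2$ and $3$ on unrelated machines. For general norms it is logarithmic in all the remaining cases.
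\end{abstract}

\section{Introduction}
A set $J$ of $n$ jobs is to be scheduled without preemption on $m$ machines. Job $j$ takes time $p_{ij}>0$ on machine $i$. The machines are \emph{uniformly related} if $p_{ij}=p_j/s_i$ for a job size $p_j$ and a speed $s_i$, and \emph{identical} if in addition all speeds are equal. Otherwise they are \emph{unrelated}, and we then allow $p_{ij}=\infty$. There are $d$ non-renewable resources, and job $j$ consumes the vector $a_j=(a_{1j},\dots,a_{dj})\ge0$ when it starts. Given quantities of the resources arrive at given dates $u_1<\dots<u_e$. We write $B(t)=(B_1(t),\dots,B_d(t))$ for the total supply up to and including time $t$, and assume $B(u_e)\ge\sum_ja_j$. All data are rational.

A schedule gives each job a machine and a starting time $S_j\ge0$. It is feasible if the jobs of each machine do not overlap and
\[
\sum_{j:\,S_j\le t}a_j\le B(t)\qquad\text{for all }t .
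\]
The \emph{load} $\Lambda_i$ of machine $i$ is the completion time of its last job, or $0$ if it has none. Thus waiting time counts towards the load. We minimize $\|\Lambda\|$, where $\|\cdot\|$ is a monotone symmetric norm given by a value oracle. Examples are the makespan $\max_i\Lambda_i$, the $\ell_\phi$-norms with $1\le\phi<\infty$, and the sum $\Top_k(\Lambda)$ of the $k$ largest loads.

Jaykrishnan and Levin \cite{JL} gave an EPTAS for one resource on uniformly related machines, with the objective $\psi\max_i\Lambda_i+(1-\psi)\sum_i\Lambda_i^\phi$, $\psi\in[0,1]$. We ask what can be achieved with more resources and with more general machines. Table~\ref{tab} gives the answer, with one entry left as an interval. The main results are the $(3/2+\eps)$-approximation for related machines and the $(2+\eps)$-approximation for unrelated machines, each valid for every fixed $d$. We also show that $\ell_\phi$-norms behave differently from the makespan: on related machines they admit an EPTAS for every fixed $d$.

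\begin{table}[h]
\centering
\caption{Approximation thresholds, with $N=n+m+d$. An entry $\alpha$ means that ratio $\alpha+\eps$ is achievable for all $\eps>0$ and that every smaller ratio than $\alpha$ is NP-hard. The starred lower bounds are those of \cite{APV} and assume Almost-ETH. The $O(\log N)$ algorithm is randomized.}\label{tab}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{llccc}
\hline
Objective & Machines & $d=1$ & fixed $d\ge2$ & $d$ in the input\\
\hline
makespan & identical or related & $1$ \cite{Gy,JL} & $3/2$ & $2$\\
 & unrelated & $2^*$ & $2^*$ & in $[5/2,3]$\\
\hline
general norm & identical or related & $1$ & $3/2$ & $\Theta(\log N)$\\
 & unrelated & $\Theta(\log N)$ & $\Theta(\log N)$ & $\Theta(\log N)$\\
\hline
\end{tabular}
\end{table}

\paragraph{Definitions of approximation algorithms.}
An $\alpha$-approximation runs in polynomial time and returns a feasible schedule whose cost is within a factor $\alpha$ of the optimum. An EPTAS achieves ratio $1+\eps$, for any $\eps>0$, in time $f(\eps)$ times a fixed polynomial in the input length. To \emph{guess} a piece of information means to try all its possible values and keep the best feasible schedule found. Only the correct guess needs to be analyzed.

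\paragraph{Notation and preliminaries.}
A vector of times $(t_j)_{j\in J}$ is \emph{admissible} if $\sum_{j:\,t_j\le t}a_j\le B(t)$ for all $t$. Raising entries preserves admissibility. In particular, delaying jobs never violates the resource constraints. Release dates can be modeled by one more resource: number the jobs by release date, let job $j$ need $2^j$ units, and supply $2^j$ units at its release date.

We denote an optimal schedule by $\sigma^*$ and its load vector by $\Lambda^*$. We may assume that no machine waits after time $u_e$. The makespan of $\sigma^*$ then lies between the smallest processing time and $u_e$ plus the sum of all finite processing times, so it can be guessed up to any constant factor larger than $1$.

For $v\in\mathbb R^m_{\ge0}$ we have
\begin{equation}\label{top}
\Top_k(v)=\int_0^\infty\min\bigl\{k,\,|\{i:v_i\ge y\}|\bigr\}\,dy .
\end{equation}
We use Ky Fan's dominance theorem \cite{Bh}: if $v,w\ge0$ and $\Top_k(v)\le\alpha\Top_k(w)$ for all $k$, then $\|v\|\le\alpha\|w\|$ for every monotone symmetric norm.

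\paragraph{Previous studies of scheduling with non-renewable resources.}
The model goes back to Carlier and Rinnooy Kan \cite{CR} and S\l{}owi\'nski \cite{Sl}. Grigoriev et al.\ \cite{GHK} gave a $2$-approximation for the makespan on one machine. Gy\"orgyi and Kis proved that this problem is APX-hard when $d$ is part of the input \cite{GK15}. They also gave a PTAS for fixed numbers of machines and resources, and showed that for arbitrary $m$ two resources already rule out a PTAS \cite{GK17}. Their gap is $3/2$, and we show that it is the right one. For one resource and arbitrary $m$, Gy\"orgyi \cite{Gy} found a PTAS on identical machines, which \cite{JL} improved and generalized. For parameterized results see \cite{BBGKN}.

For the makespan, one can always wait until the supply covers the total demand and then ignore the resources. The waiting time is at most the optimum, so this gives ratio $2+\eps$ on related machines and $3$ on unrelated machines. We know of no earlier guarantee below $2$ for identical machines with $d\ge2$, or below $3$ for unrelated machines.

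\paragraph{Earlier results for the problem without resources.}
On related machines the makespan has a PTAS \cite{HS} and an EPTAS \cite{Ja}, and so do $\ell_\phi$-norms \cite{EL}. On unrelated machines, Lenstra, Shmoys and Tardos \cite{LST} gave a $2$-approximation for the makespan and proved NP-hardness below $3/2$. Azar, Panigrahi and Vardi \cite[Theorem 1]{APV} recently proved that there is no $(2-\eps)$-approximation under Almost-ETH, the hypothesis that 3-SAT on $\nu$ variables cannot be solved in time $2^{O(\nu^{1-\delta})}$ for any $\delta>0$. General norms were treated by Chakrabarty and Swamy \cite{CS} and by Ibrahimpur and Swamy \cite{IS}, who obtained ratio $2+\eps$ on unrelated machines. Our guessing of a load profile is in the spirit of these two papers.

\paragraph{Outline of the algorithms.}
Sections~\ref{s:round}--\ref{s:use} treat related machines. From \cite{JL} we take the overall plan of rounding, solving a configuration MILP, and moving leftover jobs to a fast machine that attains the makespan. The scheme of \cite{JL} starts jobs of equal size in order of demand, and no such order exists when $d\ge2$. Instead we move to an MILP solution in which only a constant number of large jobs are split between options. Guessing confines these jobs to configurations that are used by many machines. A split job with a short option is then appended to one of these machines. A split job with only long options has all of them early in the schedule, so a bounded delay repairs it. The distinction at half the makespan also appears in the work of Jansen and Rau \cite{JR} on a renewable resource.

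Section~\ref{s:unrel} treats unrelated machines. For the makespan, only one job per machine is started early, and the rounding error in its resources is paid for by postponing a few guessed jobs of high demand. Section~\ref{s:hard} proves the lower bounds.

\section{Rounding}\label{s:round}
Until the end of Section~\ref{s:use} the machines are uniformly related and the largest speed is $1$. Let $\eps\le1/4$ with $1/\eps$ an integer, and let $\beta=1+\eps$. A \emph{power} is an integer power of $\beta$. We round job sizes up and speeds down to powers. The supply dates are not changed.

\begin{proposition}\label{p:round}
A feasible schedule of the rounded instance is feasible for the original instance, with no larger loads. Multiplying the starting times of a feasible schedule of the original instance by $\beta^2$ gives a feasible schedule of the rounded instance, with loads at most $\beta^2$ times larger.
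\end{proposition}
\begin{proof}
Rounding multiplies each processing time by a factor in $[1,\beta^2]$. This gives the first claim. For the second, a job that occupied $[S,S']$ now occupies part of $[\beta^2S,\beta^2S']$, and no starting time decreases.
\qed\end{proof}

From now on $p_j$ and $s_i$ denote the rounded values.

\section{Characterization of near-optimal solutions}
\begin{lemma}\label{l:ref}
There are an assignment of the jobs to machines, a power $t_j$ for each job (its \emph{level}), and a power $\lambda_i$ for each non-empty machine (its \emph{load bound}; $\lambda_i=0$ for empty machines) with the following properties.
\begin{enumerate}
\item[(a)] $(t_j)$ is admissible, and $\eps\lambda_i/2\le t_j\le\lambda_i$ if $j$ is on machine $i$.
\item[(b)] $t+\sum_{j\text{ on }i:\,t_j\ge t}p_j/s_i\le\lambda_i$ for every machine $i$ and all $t\in[0,\lambda_i]$.
\item[(c)] The largest load bound is attained on a machine of speed at least $\eps$.
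\item[(d)] After a permutation of the coordinates, $\lambda\le\beta^6\Lambda^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{p:round} to $\sigma^*$, and let $i$ attain the makespan $T$ of the result. If $s_i<\eps$, move all jobs of $i$ to a machine of speed $1$ and run them consecutively from time $T$. This only delays jobs. The receiving machine now attains the makespan, with load at most $\beta T$, and $i$ is empty. So, up to a permutation, the loads grow by a factor of at most $\beta$. Let $S_j$ and $\Lambda_i$ refer to the resulting schedule.

For a non-empty machine $i$, let $\lambda_i$ be the smallest power that is at least $\beta^2\Lambda_i$. For a job $j$ on $i$, let $t_j$ be the smallest power that is at least $S_j+\eps\Lambda_i$. Then (c) and (d) hold. Moreover, $(t_j)$ is admissible and $t_j\ge\eps\lambda_i/\beta^3\ge\eps\lambda_i/2$.

Suppose that some job on $i$ has level at least $t$, and let $S$ be the earliest starting time of such a job. All these jobs run in $[S,\Lambda_i]$, so the left side of (b) is at most
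\[
\beta(S+\eps\Lambda_i)+\Lambda_i-S\le(1+\eps+\beta\eps)\Lambda_i=\beta^2\Lambda_i\le\lambda_i .
\]
This gives (b), which is trivial if there is no such job. Taking $t=t_j$ gives $t_j\le\lambda_i$.
\qed\end{proof}

We call these data the \emph{reference solution}. We guess its largest load bound and divide all sizes and dates by it, so that $\max_i\lambda_i=1$. By (b), the jobs of machine $i$ have total size at most $s_i\lambda_i\le1$.

\section{The mixed-integer linear program}
\paragraph{Configurations.}
A \emph{type} is a pair $(s,\ell)$, where $s$ is the speed of some machine and $\ell$ is a power in $[\min_jp_j,1]$. Its \emph{capacity} is $s\ell$. Its \emph{levels} are the powers in $[\eps\ell/2,\ell]$. Their number $L$ depends only on $\eps$. Let $\delta=\eps/L$. A size $p$ is \emph{big} for the type if $\delta s\ell\le p\le s\ell$, and \emph{small} for it if $p<\delta s\ell$.

A \emph{configuration} $C$ consists of a type $(s_C,\ell_C)$ and, for each of its levels $t$, non-negative integers $v_C(t)$ and $b_C(p,t)$, where $p$ ranges over the big sizes. The integer $b_C(p,t)$ counts jobs of size $p$ and level $t$. The integer $v_C(t)$ measures the room for small jobs of level $t$ in units of $\delta s_C\ell_C$. We require, for every level $t$,
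\begin{equation}\label{conf}
t+\sum_{t'\ge t}\Bigl(\delta\ell_Cv_C(t')+\sum_p\frac{p}{s_C}\,b_C(p,t')\Bigr)\le\beta\ell_C .
\end{equation}
There are at most $L(2+\log_\beta(1/\delta))$ of these integers, each at most $\beta/\delta$. Hence each type has at most $\Gamma$ configurations, where $\Gamma$ depends only on $\eps$. The number of types is polynomial in the input length and $1/\eps$.

\begin{lemma}\label{l:one}
Suppose that a machine of speed $s_C$ receives, for each level $t$ of $C$, at most $b_C(p,t)$ jobs of each big size $p$, and small jobs of total size at most $(v_C(t)+1)\delta s_C\ell_C$. Then it can finish by time $(1+2\eps)\ell_C$ without starting any job before its level.
\end{lemma}
\begin{proof}
Process the jobs in order of level, each as early as possible. Consider the last job that starts exactly at its level $t$. From then on the machine is never idle and processes only jobs of level at least $t$. By \eqref{conf} it finishes by $\beta\ell_C+L\delta\ell_C=(1+2\eps)\ell_C$.
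\qed\end{proof}

\paragraph{Large jobs and heavy configurations.}
An \emph{option} is a pair $o=(C,t)$ of a configuration and one of its levels. Job $j$ may use $o$ if $p_j\le s_C\ell_C$. For $k\ge0$, at most $k+1$ types have capacity $\beta^{-k}$. So a job of size $\beta^{-k}$ may use at most $\omega_k=(k+1)^2\Gamma L$ options. Fix an integer $k_0$ such that $\kappa=\beta^{-k_0}\le\eps$ and
\begin{equation}\label{kappa}
\sum_{k>k_0}\bigl((d+1)\omega_k+2(k+1)\Gamma\bigr)\beta^{-k}\le\eps^2 .
\end{equation}
This is possible because the series converges. Put
\[
h=(d+1)\sum_{k=0}^{k_0}\omega_k,\qquad H=h/\eps .
\]
These constants depend only on $\eps$ and $d$. A job is \emph{large} if its size is at least $\kappa$, and a configuration is \emph{heavy} if its capacity is at least $\kappa$. There are at most $(k_0+1)^2\Gamma$ heavy configurations, and large jobs can use no others.

\paragraph{The MILP.}
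The variable $z_C\ge0$ counts the machines with configuration $C$. The variable $x_{jo}\ge0$, defined if $j$ may use $o$, assigns $j$ to $o$. Let $m(s)$ be the number of machines of speed $s$. The constraints are
\begin{align}
\sum_ox_{jo}&=1&&\text{for all }j,\label{m1}\\
\sum_{j:\,p_j=p}x_{j,(C,t)}&\le b_C(p,t)\,z_C&&\text{for all $(C,t)$ and $p$ big for $C$},\label{m2}\\
\sum_{j\text{ small for }C}p_j\,x_{j,(C,t)}&\le v_C(t)\,\delta s_C\ell_C\,z_C&&\text{for all }(C,t),\label{m3}\\
\sum_{C:\,s_C=s}z_C&\le m(s)&&\text{for all speeds }s,\label{m4}\\
\sum_ja_j\sum_{(C,t'):\,t'\le t}x_{j,(C,t')}&\le B(t)&&\text{for all levels }t,\label{m5}\\
\sum_{C:\,\ell_C=1,\ s_C\ge\eps}z_C&\ge1,&&\label{m6}\\
z_C&\in\mathbb Z&&\text{for all heavy }C.\label{m7}
\end{align}

The reference solution yields an integral solution $(x^*,z^*)$. Give each non-empty machine $i$ the configuration of type $(s_i,\lambda_i)$ that counts its big jobs and rounds the total size of its small jobs up at each level. This rounding adds at most $L\delta\lambda_i=\eps\lambda_i$ to the left side of Lemma~\ref{l:ref}(b), so \eqref{conf} holds. Constraints \eqref{m5} and \eqref{m6} follow from parts (a) and (c) of the lemma, and the others hold by construction.

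\section{Guessing}\label{s:guess}
We complete the MILP in two ways, according to the objective. In both, $(x^*,z^*)$ remains feasible for the correct guess.

\paragraph{Guessing for an $\ell_\phi$-norm.}
Let $R=\lceil\eps^{-1}(2h/(\eps\kappa))^\phi\rceil$. If the instance has at most $R$ large jobs, we guess their options in $x^*$ and fix them. There are at most $\omega_{k_0}^R$ possibilities. Otherwise we guess nothing. We minimize $\sum_Cc_Cz_C$, where $c_C$ is $\ell_C^\phi$ rounded up to a power. The number of integer variables depends only on $\eps$ and $d$, so the MILP can be solved in time $f(\eps,d,\phi)$ times a fixed polynomial \cite{Le}.

\paragraph{Guessing for a general norm.}
Call a heavy configuration \emph{frequent} if $z^*_C\ge H$, and \emph{rare} otherwise. We guess
\begin{enumerate}
\item[(G1)] $z^*_C$ for every heavy $C$;
\item[(G2)] the number of jobs of size $p$ that $x^*$ assigns to $o$, for every size $p\ge\kappa$ and option $o$;
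\item[(G3)] the large jobs that $x^*$ assigns to rare configurations, together with their options;
\item[(G4)] for every power $y\in[\eps/m,1]$, the number $|\{i:\lambda_i\ge y\}|$ rounded up to a power $K_y$.
\end{enumerate}
We impose (G1)--(G3) as equations, and forbid all other large jobs to use rare configurations. We also add the constraints $\sum_{C:\,\ell_C\ge y}z_C\le K_y$. What remains is a linear program, and any feasible solution will do.

For fixed $\eps$ and $d$ the number of guesses is polynomial. Indeed, (G1) and (G2) consist of a constant number of integers. A machine holds at most $1/\kappa$ large jobs, so (G3) involves at most $(k_0+1)^2\Gamma H/\kappa$ jobs. Finally, (G4) is a monotone sequence whose length and number of possible values are both $O(\eps^{-1}\log(m/\eps))$, so there are $(m/\eps)^{O(1/\eps)}$ choices.

\section{Using the MILP}\label{s:use}
The rest of the analysis for related machines proves the following two theorems.

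\begin{theorem}\label{t:lp}
For every fixed $d$ and fixed rational $\phi\ge1$, minimizing the $\ell_\phi$-norm of the loads on uniformly related machines with $d$ resources admits an EPTAS. The degree of the polynomial in its running time does not depend on $d$.
\end{theorem}

\begin{theorem}\label{t:norm}
For every fixed $d$ and $\eps>0$ there is a $(3/2+\eps)$-approximation for minimizing any monotone symmetric norm of the loads on uniformly related machines with $d$ resources. The same ratio holds for $\psi\max_i\Lambda_i+(1-\psi)\sum_i\Lambda_i^\phi$ with $\phi\ge1$ fixed. For $d=1$ the ratio is $1+\eps$.
\end{theorem}

\subsection{Transforming the MILP solution into a schedule}
The \emph{support} of job $j$ is the set of options $o$ with $x_{jo}>0$. The job is \emph{split} if its support has more than one option.

\begin{lemma}\label{l:sparse}
A solution $(x,z)$ can be changed in polynomial time, keeping $z$ and enlarging no support, so that for each $k\ge0$ at most $(d+1)\omega_k$ jobs of size $\beta^{-k}$ are split. In particular, at most $h$ large jobs are split.
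\end{lemma}
\begin{proof}
Treat each size $\beta^{-k}$ separately, and let $J_k$ be its set of jobs. Consider the polytope in the currently positive variables of these jobs that is defined by non-negativity, by \eqref{m1}, and by keeping $\sum_{j\in J_k}x_{jo}$ and $\sum_{j\in J_k}a_jx_{jo}$ at their current values for every option $o$. Move to a vertex. It has at most $|J_k|+(d+1)\omega_k$ positive coordinates. Each job accounts for at least one of them and each split job for at least two, which gives the bound. All constraints, including the guessed ones, are preserved.
\qed\end{proof}

We take $(x,z)$ as in Lemma~\ref{l:sparse}, and make our schedules obey the following rule.
\begin{quote}
$(*)$\quad No job starts before the largest level in its support.
\end{quote}
Such a schedule respects the resources. Indeed, a job that starts by time $t$ is counted in full in \eqref{m5} for the largest level not exceeding $t$.

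\begin{lemma}\label{l:pack}
Assign each unsplit job to its option. Suppose that some split large jobs are also assigned to one option each, so that the resulting integral assignment satisfies \eqref{m2} and \eqref{m3}. Then we can give each configuration $C$ to $\lfloor z_C\rfloor$ machines of speed $s_C$, and schedule on them all assigned jobs outside a set $Q$, so that:
\begin{itemize}
\item a job assigned to $(C,t)$ runs on a machine with configuration $C$ and starts at time $t$ or later;
\item a machine with configuration $C$ has load at most $(1+2\eps)\ell_C$;
\item $Q$ contains no large job, and $Q$ together with the split jobs that are not large has total size at most $\eps^2$.
\end{itemize}
\end{lemma}
\begin{proof}
First use $\lceil z_C\rceil$ machines for each $C$. By \eqref{m2} the big jobs fit into their positions. For each level $t$, distribute the small jobs greedily, moving to the next machine once the current one holds size at least $v_C(t)\delta s_C\ell_C$ of them. By \eqref{m3} the machines suffice. Lemma~\ref{l:one} then applies to each machine.

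Now discard one machine for every $C$ with fractional $z_C$, and let $Q$ consist of the jobs of the discarded machines. By \eqref{m4} the remaining machines exist. By \eqref{m7} a discarded configuration is not heavy. So it holds no large job, and its jobs have total size at most twice its capacity. Hence $Q$ has total size at most $\sum_{k>k_0}2(k+1)\Gamma\beta^{-k}$. Lemma~\ref{l:sparse} and \eqref{kappa} complete the proof.
\qed\end{proof}

We call the jobs of $Q$ and the split jobs that are not large the \emph{leftover} jobs. The configurations in \eqref{m6} are heavy, so some machine $i_0$ of speed at least $\eps$ receives a configuration with $\ell_C=1$. As the very last step, we append the leftover jobs to $i_0$, starting no earlier than time $1$. They obey $(*)$ and take time at most $\eps$.

\subsection{Proof of Theorem \ref{t:lp}}
Apply Lemma~\ref{l:pack} without assigning any split job. If there are at most $R$ large jobs, none of them is split. After the last step, every machine with configuration $C$ has load at most $(1+3\eps)\ell_C$.

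If there are more than $R$ large jobs, we also append the at most $h$ split large jobs to $i_0$, no earlier than time $1$. Its load is then at most $1+3\eps+h/\eps\le2h/\eps$. In this case
\[
\sum_i\lambda_i^\phi\ge\sum_jp_j^\phi\ge R\kappa^\phi\ge\eps^{-1}(2h/\eps)^\phi .
\]
The optimal value of the MILP is at most $\beta\sum_i\lambda_i^\phi$. So in both cases the output satisfies
\[
\sum_i\Lambda_i^\phi\le\bigl(\beta(1+3\eps)^\phi+\eps\bigr)\sum_i\lambda_i^\phi .
\]
Lemma~\ref{l:ref}(d) and a rescaling of $\eps$ give the ratio. The running time was bounded in Section~\ref{s:guess}.\qed

\subsection{Proof of Theorem \ref{t:norm}}
Let $F$ be the set of split large jobs, so $|F|\le h$. By (G3), their supports contain only frequent configurations. If $F\ne\emptyset$, let $\tau$ be the largest $\ell_C$ of a frequent configuration.

\paragraph{Placing the split jobs.}
By (G2), for each size the jobs of $F$ contribute an integer total to each option. By integrality of the transportation polytope, we can assign each job of $F$ to one option in its support without changing these totals. Constraints \eqref{m2} and \eqref{m3} still hold, and we apply Lemma~\ref{l:pack}. Only the jobs of $F$ can now violate $(*)$.

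Call $j\in F$ \emph{long} if $p_j/s_C>\tau/2$ for every $(C,t)$ in its support, and \emph{short} otherwise.

Let $j$ be long and let $(C,t)$ be in its support. Since $\ell_C\le\tau$, the size $p_j$ is big for $C$. So $b_C(p_j,t)\ge1$ by \eqref{m2}, and \eqref{conf} gives
\[
t\le\beta\ell_C-p_j/s_C\le(1/2+\eps)\tau .
\]
We delay the whole schedule of every machine that holds a long job by $(1/2+\eps)\tau$, and we \emph{mark} these machines. The long jobs now obey $(*)$.

Next, handle the short jobs one by one. For a short job $j$, choose $(C,t)$ in its support with $p_j/s_C\le\tau/2$. At least $H\ge h$ machines have configuration $C$, and fewer than $h$ machines are marked so far. Move $j$ to an unmarked machine with configuration $C$, start it at time $(1+2\eps)\tau$, and mark that machine. The machine is free at that time. All levels in the support of $j$ are at most $\tau$, so $j$ obeys $(*)$.

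Finally, append the leftover jobs to $i_0$, and note that $\tau=1$ if $i_0$ is marked. The schedule is feasible. Let $w_i=\ell_C$ if machine $i$ has configuration $C$, and $w_i=0$ if it has none. At most $h$ machines are marked, and
\begin{equation}\label{loads}
\Lambda_i\le(1+3\eps)w_i\ \text{ if $i$ is unmarked},\qquad
\Lambda_i\le(3/2+4\eps)\tau\ \text{ if $i$ is marked}.
\end{equation}

\paragraph{Bounding the cost.}
Let $w'\ge w$ be obtained from $w$ by raising the entries of the marked machines to $\tau$. By (G4), $|\{i:w_i\ge y\}|\le\beta|\{i:\lambda_i\ge y\}|$ for all real $y\ge\eps/m$. Raising the entries adds at most $h=\eps H$ to the left side, and only for $y\le\tau$. For such $y$ the reference solution has at least $H$ machines with $\lambda_i\ge y$. Therefore
\[
|\{i:w'_i\ge y\}|\le(1+2\eps)\,|\{i:\lambda_i\ge y\}|\qquad\text{for all }y\ge\eps/m .
\]
By \eqref{top} and $\Top_k(\lambda)\ge1$, we get $\Top_k(w')\le\eps+(1+2\eps)\Top_k(\lambda)\le(1+3\eps)\Top_k(\lambda)$ for all $k\le m$. With \eqref{loads}, Ky Fan's theorem and Lemma~\ref{l:ref}(d), this yields
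\[
\|\Lambda\|\le(3/2+4\eps)(1+3\eps)\beta^6\,\|\Lambda^*\|
\]
for all monotone symmetric norms simultaneously. Since $h\tau^\phi\le\eps\sum_i\lambda_i^\phi$, we also have
\[
\sum_i\Lambda_i^\phi\le\bigl((1+3\eps)^{2\phi}+\eps(5/2)^\phi\bigr)\sum_i\lambda_i^\phi .
\]
These two bounds cover the mixed objective.

\paragraph{One resource.}
If $d=1$, we first reassign the large jobs as in \cite{JL}. For each size, match the jobs in order of increasing demand to the options in order of increasing level, using the counts (G2). Among all fractional assignments with these counts, this one minimizes the left side of \eqref{m5} for every $t$. So \eqref{m1}--\eqref{m7} and the constraints from (G4) still hold, and no large job is split. Lemma~\ref{l:sparse} keeps them unsplit. Hence $F=\emptyset$, no machine is marked, and the ratio for norms is $(1+3\eps)^2\beta^6$. Rescaling $\eps$ completes the proof.\qed

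\section{Unrelated machines}\label{s:unrel}
The notation introduced in Sections~\ref{s:round}--\ref{s:use} is not used from here on.

\subsection{The makespan}
\begin{theorem}\label{t:unrel}
For every fixed $d$ and $\eps>0$ there is a $(2+\eps)$-approximation for the makespan on unrelated machines with $d$ resources.
\end{theorem}

We need a rounding lemma with side constraints. The method is standard iterative relaxation, and closely related statements appear in \cite{SS,BMT}. We give a proof because we need the load error to be bounded by a job that the machine actually receives. Let $1/\eps$ be an integer.

\begin{lemma}\label{l:iter}
Let $x$ be a fractional assignment of jobs to machines. For $k=1,\dots,K$ let $c^k(x)=\sum_{i,j}c^k_{ij}x_{ij}$, where $0\le c^k_{ij}\le\theta_k$ whenever $x_{ij}>0$. Put $g=K(1+1/\eps)$. In polynomial time we can find an integral assignment $X$ in the support of $x$ such that $c^k(X)\le c^k(x)+g\theta_k$ for all $k$, and, for every machine $i$ that receives a job,
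\[
\sum_jp_{ij}X_{ij}\le\sum_jp_{ij}x_{ij}+(1+\eps)\max\{p_{ij}:X_{ij}=1\}.
\]
\end{lemma}
\begin{proof}
Initially all machines are \emph{active}. Consider the fractional assignments that keep the currently integral coordinates, the initial total processing times of the active machines, and the initial values of $c^1,\dots,c^K$. Move to a vertex of this polytope, and let $E$ be its set of fractional coordinates. Deactivate every active machine $i$ with $\sum_{j:\,ij\in E}(1-x_{ij})\le1+\eps$. Repeat until an iteration deactivates no machine.

At that point, let $n'$ be the number of fractionally assigned jobs and $m'$ the number of active machines. As we are at a vertex, $|E|\le n'+m'+K$. On the other hand $|E|\ge2n'$, and
\[
|E|=\sum_{ij\in E}x_{ij}+\sum_{ij\in E}(1-x_{ij})\ge n'+(1+\eps)m' .
\]
Hence $m'\le K/\eps$ and $n'\le m'+K\le g$.

Now drop the equations for $c^1,\dots,c^K$ and resume the process. When it stops again, the same count with $K=0$ gives $m'=n'=0$, so the assignment is integral. Only $g$ jobs can have moved in the second phase, and each increases $c^k$ by at most $\theta_k$.

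When machine $i$ is deactivated, it still has its initial total processing time. Afterwards it gains at most $\sum(1-x_{ij})p_{ij}$, where the sum is over the coordinates that are fractional at that moment and end at $1$. This is at most $(1+\eps)\max\{p_{ij}:X_{ij}=1\}$.
\qed\end{proof}

\paragraph{Guessing.}
We guess the optimal makespan up to a factor $1+\eps$, and scale so that it lies in $(1/(1+\eps),1]$. For a pair $i,j$ with $p_{ij}\le1$, let $\rho_{ij}$ be $1-p_{ij}$ rounded up to a multiple of $\eps$. We index $K=d/\eps$ side constraints by the pairs $k=(r,t)$, where $r$ is a resource and $t\in\{0,\eps,\dots,1-\eps\}$, and set
\[
c^k_{ij}=a_{rj}\ \text{ if }\rho_{ij}\le t,\qquad c^k_{ij}=0\ \text{ otherwise}.
\]
Let $i(j)$ be the machine of $j$ in $\sigma^*$. Job $j$ starts there by time $\rho_{i(j)j}$, so
\begin{equation}\label{side}
\sum_jc^k_{i(j)j}\le B_r(t)\qquad\text{for all }k=(r,t).
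\end{equation}
If $n<g$, we guess the whole assignment and start every machine at time $1$. Otherwise we guess, for each $k$, a set $G_k$ of $g$ jobs with the largest values $c^k_{i(j)j}$, together with their machines. Let $\theta_k$ be the smallest of these $g$ values, and let $G=\bigcup_kG_k$. There are $(nm)^{O(d^2/\eps^3)}$ guesses.

\paragraph{The linear program.}
For $j\notin G$ we have a variable $x_{ij}\ge0$ if $p_{ij}\le1$ and $c^k_{ij}\le\theta_k$ for all $k$. We require $\sum_ix_{ij}=1$ for all $j\notin G$, and
\[
\sum_{j\notin G}p_{ij}x_{ij}+\sum_{j\in G:\,i(j)=i}p_{ij}\le1\quad\text{for all }i,\qquad
c^k(x)\le B_r(t)-g\theta_k\quad\text{for all }k=(r,t).
\]
The optimal assignment of the jobs outside $G$ is feasible, because $G_k$ contributes at least $g\theta_k$ to \eqref{side}. Lemma~\ref{l:iter} turns a solution into an integral assignment $X$ with $c^k(X)\le B_r(t)$ for all $k=(r,t)$. The jobs of $G$ stay on their guessed machines.

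\paragraph{The schedule.}
The \emph{leader} of machine $i$ is the longest job $j$ with $X_{ij}=1$, if there is one. We start it at time $\rho_{ij}$, so it ends by $1+\eps$. By Lemma~\ref{l:iter}, the other jobs of $i$, including those in $G$, take total time at most $1+(1+\eps)p_{ij}-p_{ij}\le1+\eps$. On a machine without a leader they take time at most $1$. We run them consecutively from time $1+\eps$. The makespan is at most $2+2\eps$.

To check the resources at a time $u<1$, let $t$ be $u$ rounded down to a multiple of $\eps$. The jobs started by time $u$ are leaders with $\rho_{ij}\le t$. They use at most $c^{(r,t)}(X)\le B_r(t)\le B_r(u)$ of resource $r$. From time $1$ on, the supply covers all jobs, since $\sigma^*$ has finished by then. Rescaling $\eps$ proves Theorem~\ref{t:unrel}.\qed

\subsection{General norms}
\begin{theorem}\label{t:log}
On unrelated machines with any number of resources, a randomized polynomial-time algorithm achieves ratio $O(\log N)$ for any monotone symmetric norm, with probability at least $1/2$.
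\end{theorem}

The algorithm samples repeatedly from an LP solution, as for set cover. The LP uses the knapsack-cover inequalities of Carr et al.\ \cite{CFLP}, truncated once more for each machine.

\paragraph{The linear program.}
Guess and scale so that the makespan of $\sigma^*$ lies in $(1/2,1]$. The \emph{levels} are now the numbers $2^{-k}$ with $0\le k\le\lceil\log_2m\rceil$. Let $\lambda_i$ be the smallest level that is at least $\Lambda^*_i$. Then $\lambda_i\le2\Lambda_i^*+1/m$, and so $\Top_k(\lambda)\le4\Top_k(\Lambda^*)$ for all $k$. For each level $\ell$ let $n_\ell=|\{i:\lambda_i\ge\ell\}|$, and guess the power of two $K_\ell$ in $[n_\ell,2n_\ell)$. As for (G4), there are $m^{O(1)}$ guesses.

We use variables $y_{i\ell}\ge0$, and variables $x_{ij\ell}\ge0$ for $p_{ij}\le\ell$, with the constraints
\[
\sum_\ell y_{i\ell}\le1,\quad\sum_iy_{i\ell}\le K_\ell,\quad x_{ij\ell}\le y_{i\ell},\quad
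\sum_jp_{ij}x_{ij\ell}\le\ell y_{i\ell},\quad\sum_{i,\ell}x_{ij\ell}=1 .
\]
For every resource $r$, level $t$ and set $A\subseteq J$ with $D=\sum_{j\notin A}a_{rj}-B_r(t)>0$, we add
\begin{equation}\label{kc}
\sum_i\sum_{\ell>t}\min\Bigl\{Dy_{i\ell},\ \sum_{j\notin A}\min\{a_{rj},D\}\,x_{ij\ell}\Bigr\}\ge D .
\end{equation}
The assignment of $\sigma^*$, with machine $i$ at level $\lambda_i$, satisfies all constraints. For \eqref{kc}, the jobs on machines with $\lambda_i\le t$ start by time $t$. So the remaining jobs outside $A$ have demand at least $D$, and truncating summands at $D$ preserves this.

Let $A_t=\{j:\sum_i\sum_{\ell>t}x_{ij\ell}\ge2^{-10}\}$, and note that $A_0=J$. We need \eqref{kc} only for $A=A_t$. As in \cite{CFLP}, the ellipsoid method finds such a point in polynomial time. At each queried point we test these constraints and the basic ones, and either stop or return a violated linear inequality that is valid for the full LP.

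\paragraph{Sampling.}
A \emph{draw} of level $\ell$ selects machine $i$ with probability $y_{i\ell}/K_\ell$, and no machine with the remaining probability. It then includes each job $j$ independently with probability $x_{ij\ell}/y_{i\ell}$. The draw is \emph{void} if its jobs take more than $33\ell$ time on $i$. Given that the draw selects $i$ and includes $j$, it is void with probability at most $1/32$, by Markov's inequality. A job is \emph{caught above $t$} if it belongs to a non-void draw of level larger than $t$. A \emph{round} consists of $32K_\ell$ independent draws of each level $\ell$.

\begin{lemma}\label{l:round}
Let $t$ be a level or $0$. A round catches any given $j\in A_t$ above $t$ with probability at least $1-e^{-1/64}$. If $t$ is a level and $D=\sum_{j\notin A_t}a_{rj}-B_r(t)>0$, then with probability at least $1/2$ the jobs outside $A_t$ that the round catches above $t$ have total demand at least $D$ for resource $r$.
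\end{lemma}
\begin{proof}
For $j\in A_t$, the probabilities with which the individual draws catch $j$ above $t$ sum to at least $31\cdot2^{-10}>1/64$. This gives the first claim.

For the second, write $\bar a_j=\min\{a_{rj},D\}$. By \eqref{kc} there are factors $\theta_{i\ell}\in[0,1]$, for $\ell>t$, such that the numbers $\theta_{i\ell}\sum_{j\notin A_t}\bar a_jx_{ij\ell}$ are at most $Dy_{i\ell}$ and sum to $D$. Give weight $\theta_{i\ell}\bar a_j$ to each occurrence of a job $j\notin A_t$ in a draw of level $\ell>t$ that selects $i$. The total weight $W$ in the round has mean $32D$.

Given its machine, the weight of one draw is a sum of independent terms in $[0,D]$ with some mean $\mu\le D$. Its second moment is therefore at most $D\mu+\mu^2\le2D\mu$. Hence $\mathrm{Var}\,W\le64D^2$, and Chebyshev's inequality gives $\Pr[W<16D]\le1/4$.

Call an occurrence \emph{bad} if its draw is void, or if the same job occurs in another draw of the round with level larger than $t$. Since $j\notin A_t$, an occurrence is bad with conditional probability at most $1/32+32\cdot2^{-10}=1/16$. So the bad weight has mean at most $2D$, and exceeds $8D$ with probability at most $1/4$. With probability at least $1/2$, the other occurrences have weight at least $8D$. They belong to distinct jobs caught above $t$, and each has weight at most $a_{rj}$.
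\qed\end{proof}

\paragraph{The schedule.}
Perform $R=\Theta(\log N)$ rounds. With probability at least $1/2$, each of the $O((n+d)\log(2m))$ events of Lemma~\ref{l:round} occurs in some round, and no machine is selected by more than $64R$ draws. The latter follows from Chernoff's bound, as the expected number is at most $32R$.

Assign each job $j$ to a non-void draw of highest level that contains it, and call this level $t_j$. For a level $t$, the jobs with $t_j\le t$ lie outside $A_t$ and are not caught above $t$. By Lemma~\ref{l:round} their demand is at most $B(t)$. So $(t_j)$ is admissible.

Each machine waits until the highest level of its draws and then processes its jobs. Its load is at most $34$ times the sum of the levels of its draws. Any $k$ machines have at most $64Rk$ draws together, and at most $32RK_\ell\le64Rn_\ell$ draws have level $\ell$. Using \eqref{top} on the intervals $(\ell/2,\ell]$, we obtain
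\[
\Top_k(\Lambda)\le34\cdot64R\sum_\ell\ell\min\{k,n_\ell\}\le34\cdot128R\,\Top_k(\lambda)=O(\log N)\,\Top_k(\Lambda^*).
\]
Ky Fan's theorem proves Theorem~\ref{t:log}.\qed

\section{Lower bounds}\label{s:hard}
We use the NP-hardness of the following gap problems.
\begin{itemize}
\item \emph{Hypergraph vertex cover} \cite{DGKR}. For every $\gamma>0$ there is a $k$ for which the following is hard. Given a $k$-uniform hypergraph with positive vertex weights $w_v$ summing to $1$, distinguish whether some vertex cover has weight at most $\gamma$, or every vertex cover has weight at least $1-\gamma$.
\item \emph{Three-dimensional matching} \cite{Pe}. For some constants $\Delta$ and $\gamma_0>0$ the following is hard. Given triples on three sets of size $\nu$, with each element in at least one and at most $\Delta$ triples, distinguish whether there is a perfect matching, or every matching has at most $(1-\gamma_0)\nu$ triples.
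\item \emph{Set cover} \cite{RS}. For some constant $c>0$ the following is hard. Given an instance of size $M$ and an integer $k$, distinguish whether some cover has at most $k$ sets, or every cover has more than $ck\log M$ sets.
\end{itemize}
For a set $E$ of jobs, a \emph{guard of $E$ with date $u$} is a resource of which each job in $E$ needs one unit, with $|E|-1$ units supplied at time $0$ and one more at time $u$. Its only effect is that some job of $E$ must start at time $u$ or later. Such jobs are called \emph{late}.

\begin{theorem}\label{t:hard}
For every $\eps>0$, it is NP-hard to approximate the makespan within
\begin{enumerate}
\item[(a)] $3/2-\eps$ on identical machines with $d=2$;
\item[(b)] $2-\eps$ on one machine, with $d$ part of the input;
\item[(c)] $5/2-\eps$ on unrelated machines, with $d$ part of the input.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) This is due to Gy\"orgyi and Kis \cite{GK17}, and we recall the argument. Given $2m$ positive integers $\alpha_j$ with sum $2S$, it is NP-hard to decide whether $m$ of them sum to $S$. Take $m$ machines and $2m$ unit jobs with $a_j=(\alpha_j,2S-\alpha_j)$. Supply $(S,2mS-S)$ at time $0$ and the rest at time $1$. A suitable subset gives makespan $2$. If the makespan is below $3$, then $m$ jobs start before time $1$, and the two resources force their numbers to sum to exactly $S$.

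(b) Take a job of length $w_v$ for each vertex, and a guard with date $1$ for each hyperedge. Given a cover of weight at most $\gamma$, run the other jobs in $[0,1]$ and the cover in $[1,1+\gamma]$. Conversely, the late jobs of any feasible schedule form a cover. So if all covers have weight at least $1-\gamma$, the makespan is at least $2-\gamma$.

(c) From a matching instance, build the instance $I$ of \cite{LST}. It has one machine per triple. Each element of the second and third sets is a job of length $1$. An element of the first set that lies in $t$ triples gives $t-1$ \emph{dummy} jobs of length $2$. A job can run only on the triples that contain its element. So $I$ has $n\le(\Delta+1)\nu$ jobs, and a perfect matching gives makespan $2$.

Suppose that all but $q$ jobs of $I$ can be assigned with total processing time at most $2$ per machine, and that $q_1$ of the omitted jobs are dummies. Exactly $\nu+q_1$ machines have no dummy, and they hold $2\nu-(q-q_1)$ unit jobs. So at least $\nu-q$ of them hold two unit jobs. These triples are disjoint in the second and third sets, and deleting at most $q_1$ of them makes them disjoint in the first. Thus there is a matching with at least $\nu-2q$ triples.

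Fix $\eta>0$, and choose $\gamma\le1/2$ with $10\gamma/\eta\le\gamma_0/(2\Delta+2)$. From one 3-SAT formula, produce both $I$ and a hypergraph for this $\gamma$. For each vertex $v$ take a copy $I_v$ of $I$ with its own machines. Add one common machine, on which each job of $I_v$ takes time $\eta w_v/(\gamma n)$. For each hyperedge, and each way of choosing one job from the copy of each of its $k$ vertices, add a guard of the chosen jobs with date $2$. As $k$ is constant, the construction is polynomial.

If the formula is satisfiable, take a cover of weight at most $\gamma$. Run its copies on the common machine in $[2,2+\eta]$, and the other copies on their own machines in $[0,2]$. The makespan is at most $2+\eta$.

If the formula is unsatisfiable, suppose that the makespan is below $5$. The vertices all of whose jobs are late form a cover, so they have weight at least $1/2$. The common machine works for less than $5$ time units. Hence for one of these vertices $v$, the number $q$ of jobs of $I_v$ on the common machine satisfies $q<10\gamma n/\eta\le\gamma_0\nu/2$. The other jobs of $I_v$ run within $[2,5)$ and have integer lengths, so each machine gets total processing time at most $2$. This yields a matching with more than $(1-\gamma_0)\nu$ triples, a contradiction. The gap is therefore $5/(2+\eta)$.
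\qed\end{proof}

\begin{theorem}\label{t:hardnorm}
Consider either unrelated machines with $d=1$, or identical machines with $d$ part of the input. In both settings it is NP-hard to approximate a general monotone symmetric norm within some $\Omega(\log N)$ factor. For every fixed $\phi>1$, it is NP-hard to approximate the $\ell_\phi$-norm within some $\Omega((\log N)^{1/\phi})$ factor.
\end{theorem}
\begin{proof}
We reduce from set cover. In both constructions $N$ is polynomial in $M$. Put $\xi=c\log M$.

For unrelated machines, the $n$ elements are the jobs and the sets are the machines. A job takes time $1/n$ on the sets that contain it and cannot run elsewhere. Each job needs one unit of the resource, all of which arrives at time $1$. The non-empty machines form a cover and have loads at least $1$, while a cover can be used with loads at most $2$. So for every $\phi\ge1$ the optimum of $\sum_i\Lambda_i^\phi$ is at most $2^\phi k$ in the first case and more than $\xi k$ in the second. Taking $\phi=1$ gives the bound for general norms.

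For identical machines, let $\mu$ be the number of sets and let $Z=\lceil\max\{\xi,\mu^{1/(\phi-1)}\}\rceil$. Take $Z$ disjoint copies of the set system. Each set is a job of size $1/(Zk)$, and there are as many machines as jobs. For each element, add a guard with date $1$ of the sets that contain it.

If there is a cover with at most $k$ sets, run its $Z$ copies on one machine in $[1,2]$, and run every other job alone from time $0$. Then $\sum_i\Lambda_i^\phi\le2^\phi+Z\mu(Zk)^{-\phi}\le2^\phi+1$ and $\Top_{Zk}(\Lambda)\le3$.

In the other case, the late jobs of any feasible schedule have total size more than $\xi$. A machine with late jobs of total size $W>0$ has load at least $1+W$. Hence $\sum_i\Lambda_i^\phi>\xi$ and $\Top_{Zk}(\Lambda)\ge\min\{\xi,Zk\}=\xi$. Using the norm $\Top_{Zk}$, with $\phi=2$ in the definition of $Z$, gives the bound for general norms.
\qed\end{proof}

\paragraph{Summary of the results.}
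For fixed $d$, the upper bounds in Table~\ref{tab} are Theorems~\ref{t:norm}, \ref{t:unrel} and~\ref{t:log}. For $d$ in the input they are Theorem~\ref{t:log} and the waiting argument of the introduction, combined with \cite{HS,LST}. The lower bounds are Theorems~\ref{t:hard} and~\ref{t:hardnorm} and the result of \cite{APV}. We have not determined the threshold for the makespan on unrelated machines when $d$ is part of the input. Together with Theorem~\ref{t:lp}, we have proved the following.

\begin{theorem}
The approximation thresholds of load balancing with non-renewable resources are as stated in Table~\ref{tab}. For fixed rational $\phi>1$, the $\ell_\phi$-norm admits an EPTAS on uniformly related machines with any fixed number of resources. Unless P $=$ NP, it has no constant-factor approximation if the machines are unrelated or the number of resources is part of the input.
\end{theorem}

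\begin{thebibliography}{99}
\bibitem{APV} Y. Azar, D. Panigrahi, O. Vardi. Approximation barriers for directed Steiner tree, Santa Claus, and unrelated machine makespan. arXiv:2612.30711, 2026.
\bibitem{BBGKN} M. Bentert, R. Bredereck, P. Gy\"orgyi, A. Kaczmarczyk, R. Niedermeier. A multivariate complexity analysis of the material consumption scheduling problem. AAAI 2021.
\bibitem{Bh} R. Bhatia. Matrix Analysis, Chapter IV. Springer, 1997.
\bibitem{BMT} S. Bruchhold, M. Mnich, K. Tammemaa, M. Weber, M. Xefteris, B. Zondervan. Diverse schedules for makespan minimization on unrelated machines. arXiv:2610.28514, 2026.
\bibitem{CR} J. Carlier, A.H.G. Rinnooy Kan. Scheduling subject to nonrenewable-resource constraints. Oper. Res. Lett. 1, 1982.
\bibitem{CFLP} R.D. Carr, L. Fleischer, V.J. Leung, C.A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA 2000.
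\bibitem{CS} D. Chakrabarty, C. Swamy. Approximation algorithms for minimum norm and ordered optimization problems. STOC 2019.
\bibitem{DGKR} I. Dinur, V. Guruswami, S. Khot, O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. SIAM J. Comput. 34, 2005.
\bibitem{EL} L. Epstein, A. Levin. An efficient polynomial time approximation scheme for load balancing on uniformly related machines. Math. Program. 147, 2014.
\bibitem{GHK} A. Grigoriev, M. Holthuijsen, J. van de Klundert. Basic scheduling problems with raw material constraints. Naval Res. Logist. 52, 2005.
\bibitem{Gy} P. Gy\"orgyi. A PTAS for a resource scheduling problem with arbitrary number of parallel machines. Oper. Res. Lett. 45, 2017.
\bibitem{GK15} P. Gy\"orgyi, T. Kis. Approximability of scheduling problems with resource consuming jobs. Ann. Oper. Res. 235, 2015.
\bibitem{GK17} P. Gy\"orgyi, T. Kis. Approximation schemes for parallel machine scheduling with non-renewable resources. European J. Oper. Res. 258, 2017.
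\bibitem{HS} D.S. Hochbaum, D.B. Shmoys. A polynomial approximation scheme for scheduling on uniform processors: using the dual approximation approach. SIAM J. Comput. 17, 1988.
\bibitem{IS} S. Ibrahimpur, C. Swamy. Minimum-norm load balancing is (almost) as easy as minimizing makespan. ICALP 2021.
\bibitem{Ja} K. Jansen. An EPTAS for scheduling jobs on uniform processors: using an MILP relaxation with a constant number of integral variables. SIAM J. Discrete Math. 24, 2010.
\bibitem{JR} K. Jansen, M. Rau. Closing the gap for single resource constraint scheduling. arXiv:2107.01613, 2021.
\bibitem{JL} G. Jaykrishnan, A. Levin. EPTAS for load balancing problem on parallel machines with a non-renewable resource. arXiv:2108.04071, 2021.
\bibitem{Le} H.W. Lenstra, Jr. Integer programming with a fixed number of variables. Math. Oper. Res. 8, 1983.
\bibitem{LST} J.K. Lenstra, D.B. Shmoys, \'E. Tardos. Approximation algorithms for scheduling unrelated parallel machines. Math. Program. 46, 1990.
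\bibitem{Pe} E. Petrank. The hardness of approximation: gap location. Comput. Complexity 4, 1994.
\bibitem{RS} R. Raz, S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.
\bibitem{SS} B. Saha, A. Srinivasan. A new approximation technique for resource-allocation problems. arXiv:1001.1470, 2010.
\bibitem{Sl} R. S\l{}owi\'nski. Preemptive scheduling of independent jobs on parallel machines subject to financial constraints. European J. Oper. Res. 15, 1984.
\end{thebibliography}
\end{document}
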